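\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\bew}{\noindent{\em Proof: }}
\newcommand{\eb}{\hfill q.e.d.\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
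\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}

\title{\bf Factorization dynamics on all symplectic leaves of factorizable Poisson Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The factorization relation on a complex factorizable Poisson Lie group is proved to be integrable on every symplectic leaf, both in the degenerate sense and in the sense of Liouville. In general the integrals are implicitly elementary functions. For a simple group with any Belavin--Drinfeld $r$-matrix whose Cartan part is rational, the integrals of the degenerate system are rational and a complete commuting set can be chosen algebraic. Most of the paper is a construction of Lagrangian fibrations on the leaves.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

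A dynamical system on a symplectic manifold of dimension $2n$ is Liouville integrable if it has $n$ independent commuting integrals. It is degenerately integrable \cite{Nek72} if it has $2n-k$ independent integrals, $k$ of which commute with all of them. Near a nonsingular point every Hamiltonian flow has such integrals, by the Darboux theorem. An integrability theorem must therefore say to which class of functions the integrals belong.

On a factorizable Poisson Lie group $G$ the class functions Poisson commute, and their flows are solved by factorization \cite{STS85}. The discrete counterpart of these flows is the factorization relation
$$x=g_+g_-^{-1}\ \longmapsto\ \bar x=g_-^{-1}g_+ .$$
Hoffmann, Kellendonk, Kutz and Reshetikhin \cite{HKKR00} considered it on the double of an arbitrary Poisson Lie group. They proved its integrability when the group is simple, the Poisson structure is the standard one, and the leaf belongs to a Coxeter element.

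In this paper we remove all three restrictions. Let $G$ be any connected complex factorizable Poisson Lie group and let $S$ be any of its symplectic leaves, generic or not. We prove the following about the factorization relation and the flows of class functions on $S$ (Theorems \ref{deg} and \ref{liou}).
\begin{itemize}
\item They are degenerately integrable and Liouville integrable by implicitly elementary functions, that is, by solutions of finite nonsingular systems of exponential polynomial equations.
\item If $G$ and the image of its dual group in $G\times G$ are algebraic, the integrals of the degenerate system are rational.
\item If moreover $G$ is reductive and the invariant form is rational, they are Liouville integrable by algebraic functions.
\end{itemize}
The first statement includes all factorizable structures on simple groups and all Drinfeld doubles. The last one includes every Belavin--Drinfeld triple \cite{BD84}, with any rational choice of the continuous parameter. The additional commuting integrals are multivalued in general. We do not claim that they are rational, and we have no closed formulae for them.

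The closest earlier result is due to Reshetikhin \cite{Res03}. He proved degenerate integrability on all leaves of a simple group with the standard structure, and the idea of taking integrals from the conjugation action of the dual group on the double is his. Liouville integrability was established for generic leaves of $SL_n$ by Li \cite{Li97}, and for Toda flows on generic coadjoint orbits in \cite{DLNT86,GS99}. Coxeter cells were studied further in \cite{GSV11,Wil13,Lin24}. Kogan and Zelevinsky \cite{KZ02} built integrable systems with other Hamiltonians on certain leaves. All of these papers use the standard structure or its linear analogues. The leaves of the Belavin--Drinfeld structures were classified by Yakimov \cite{Yak02}. We know of no integrability theorem for them in general.

Mishchenko and Fomenko \cite{MF78} conjectured that degenerate integrability implies Liouville integrability within the same class of functions. This is known for smooth functions \cite{BJ03} and for polynomials on the dual of a Lie algebra \cite{Sad04}. For our systems it is the main difficulty. We present a leaf by a triangle of Lagrangian subalgebras, as in \v Severa's description of moduli spaces of flat connections \cite{Sev12}, but we allow corners that are not transversal. Cutting such polygons gives an induction, in the spirit of \cite{Sad04}, which ends at twisted conjugacy classes and coadjoint orbits of semisimple groups.

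Section 1 fixes the terminology. Section 2 introduces the polygons and section 3 contains the Lie theory needed to cut them. The Lagrangian fibrations are constructed in section 4. Section 5 contains the integrability theorems, and section 6 describes the motion on the level sets.

\section{Basic facts}

\subsection{Factorizable Poisson Lie groups}\label{flg}

A Lie algebra is {\em quadratic} if it carries a nondegenerate invariant symmetric form. A subalgebra is {\em Lagrangian} if it equals its orthogonal complement. All Lie algebras are complex and finite-dimensional.

Let $G$ be a connected group with quadratic Lie algebra $\fg$ and form $(\,,)$. Give $\fg\oplus\fg$ the form $\la(x,x'),(y,y')\ra=(x,y)-(x',y')$. The diagonal $\fg_\Delta$ is Lagrangian. A factorizable structure is a pair of operators $r_\pm$ on $\fg$ such that $r_+-r_-=1$ and
$$\fg_r=\{(r_+\xi,r_-\xi)\mid\xi\in\fg\}$$
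is a Lagrangian subalgebra. It is transversal to $\fg_\Delta$. Let $G_r\subset G\times G$ be the corresponding connected subgroup, and identify $G$ with the diagonal. In the trivialization by right translations, the Poisson tensor is
\begin{equation}\label{pi}
\pi_x(\xi)=r_\pm\xi-\Ad_x\,r_\pm\,\Ad_x^{-1}\xi ,
\end{equation}
and the flow of a function $H$ is $\dot x x^{-1}=-\pi_x(\nabla H)$. The leaves are the components of the intersections of $G$ with the double cosets of $G_r$ \cite{STS85}.

The factorization relation consists of the pairs $x=g_+g_-^{-1}$, $\bar x=g_-^{-1}g_+$ with $g=(g_+,g_-)\in G_r$. For such a pair
\begin{equation}\label{conj}
(\bar x,\bar x)=g^{-1}(x,x)\,g .
\end{equation}
The relation of \cite{HKKR00} is the case in which $G$ is a double.

We call the structure {\em algebraic} if $G$ is linear algebraic and $G_r$ is an algebraic subgroup. The leaves are then algebraic varieties. It is {\em of rational type} if, in addition, $G$ is reductive and the form is rational on the cocharacter lattice of a maximal torus.

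Suppose $\fg$ is simple. By \cite{BD84}, up to scaling and an automorphism, the form is the Killing form and $r_+$ preserves the summands of a triangular decomposition $\fn_-\oplus\fh\oplus\fn_+$. On $\fn_\pm$ it is determined by a Belavin--Drinfeld triple. For each triple the Cartan part $r_+|_{\fh}$ ranges over a nonempty affine space defined over $\mathbb Q$. If the Cartan part is rational, $\fg_r$ is spanned by nilpotent elements and a rational subspace of $\fh\oplus\fh$. It is then algebraic, and the structure is of rational type.

\subsection{Two classes of functions}

Consider a system
\begin{equation}\label{sys}
P_i(t_1,\dots,t_m,\,y_1,\dots,y_q,\,e^{y_1},\dots,e^{y_q})=0,\qquad i=1,\dots,q,
\end{equation}
with complex polynomials $P_i$, near a solution at which its Jacobian with respect to $y$ is nonzero. The components of the germ $y(t)$ are called {\em implicitly elementary}, or exponentially algebraic; see \cite{JK25}. If no exponentials occur they are {\em algebraic}. We write $\cC$ for either class.

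Concatenating systems shows that $\cC$ is closed under arithmetic operations, composition and the implicit function theorem. It is closed under differentiation, since $\partial y/\partial t$ is rational in $t,y,e^y$. So there are $\cC$-manifolds, and the constant rank theorem holds for them.

Smooth varieties and their morphisms belong to the algebraic class. Complex Lie groups belong to the elementary class. Indeed, by Ado's theorem they are locally matrix groups, and the entries of $\exp(tX)$ are exponential polynomials in $t$. Canonical coordinates of the second kind then show that local subgroups are elementary submanifolds. Applied to graphs, this shows that homomorphisms are elementary.

\subsection{Lagrangian germs and Lagrangian fibrations}

Let $Z$ be a $\cC$-manifold with a $2$-form $\omega$ of class $\cC$, possibly degenerate. A {\em Lagrangian germ} at $z$ is a germ of an isotropic $\cC$-submanifold whose tangent space at $z$ is maximal isotropic. By semicontinuity of the rank of $\omega$, it is Lagrangian at its nearby points too.

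We call $Z$ {\em covered} if there is a Lagrangian germ at each point of a dense open subset. A germ is covered if it has a covered representative. Products of covered manifolds are covered. If $f:Z\to Z'$ is a submersion with $f^*\omega'=\omega$, then images and preimages of Lagrangian germs are Lagrangian germs. So the germ of $Z$ at $z$ is covered if and only if the germ of $Z'$ at $f(z)$ is.

\medskip\noindent{\bf Remark.} This is a real restriction. Take $\omega=\sum_{i<j}c_{ij}\,d\log x_i\wedge d\log x_j$ on $(\C^\times)^4$, with the $c_{ij}$ linearly independent over $\mathbb Q$. On an algebraic surface choose two independent coordinates and extend their rank two monomial valuation. The corresponding double residue of $\omega$ is a nontrivial integer combination of the $c_{ij}$. Hence no algebraic surface is isotropic.

\begin{lem}\label{spread}
Let $I:Z\to\C^k$ be a $\cC$-map, $k\ge0$. Let $E$ be the set of points at which there is a Lagrangian germ with $I$ constant on it. Suppose that $E$ is not meagre in any nonempty open set. Then near each point of a dense open subset there is a $\cC$-submersion with Lagrangian fibres on which $I$ is constant.
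\end{lem}

\bew It suffices to find one such point in each chart $U\subset\C^N$ on which $\omega$ has constant rank. Let $m$ be the dimension of Lagrangian germs there.

Fix $q$ and a bound on the degrees in (\ref{sys}). The pairs $c=(P,y_0)$, where $y_0$ is a nonsingular solution at $t=0$, form a $\cC$-manifold. Let $\varphi_c(t)$ consist of the first $N$ components of the solution; it is of class $\cC$ in $(c,t)$. Restrict to the open set where $\varphi_c$ is a germ of an immersion into $U$. The conditions $\varphi_c^*\omega=0$, $\varphi_c^*dI=0$ define an analytic subset $A$. Its equations are Taylor coefficients at $t=0$, so they are $\cC$-functions of $c$.

The set $E\cap U$ is the union of the images of countably many such $A$ under $c\mapsto\varphi_c(0)$. Each $A$ is a countable union of complex submanifolds. On some open piece $A_0$ of one of these, $c\mapsto\varphi_c(0)$ is a submersion. Otherwise, by Sard's theorem, $E\cap U$ would be $\sigma$-compact of measure zero, hence meagre.

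We enlarge $A_0$ to a $\cC$-manifold by a standard argument, as in \cite{Wilk96}. For $a\in A_0$ let $\mathcal V_a$ be the set of $\cC$-germs at $a$ which vanish on $A_0$. Choose $a$ so that their differentials span a space of the largest possible dimension $p$. Choose $f_1,\dots,f_p\in\mathcal V_a$ independent, complete them to a $\cC$-chart, and put $A'=\{f_1=\dots=f_p=0\}$. For $f\in\mathcal V_a$, maximality shows that $df$ is a combination of the $df_i$ along $A_0$. So $\mathcal V_a$ is closed under differentiation in the remaining coordinates, and all its elements vanish on $A'$. Thus $A_0\subset A'\subset A$ near $a$.

Now choose a $\cC$-submanifold $A''\subset A'$ of dimension $N-m$ through $a$ such that $(c,t)\mapsto\varphi_c(t)$ is a local isomorphism $A''\times\C^m\to U$. The projection to $A''$ is the required submersion.\eb

\section{Polygons and symplectic leaves}

In sections 2--4, $\fd$ is a quadratic Lie algebra with form $\la\,,\ra$ and connected group $D$. The local subgroup of a subalgebra is denoted by the corresponding capital letter. We treat two cases at once.
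\begin{itemize}
\item[(E)] $\fd$ is arbitrary and $\cC$ is the elementary class.
\item[(A)] $D$ is reductive, the form is rational on cocharacters, all Lagrangian subalgebras considered are algebraic, and $\cC$ is the algebraic class.
\end{itemize}

\subsection{Polygons}

For Lagrangian subalgebras $\fl_1,\dots,\fl_s$ let $Z(\fl_1,\dots,\fl_s)$ be the germ at the origin $(1,\dots,1)$ of the analytic space
$$\{(g_1,\dots,g_s)\in L_1\times\dots\times L_s\mid g_1\cdots g_s=1\}.$$
Smoothness always refers to this analytic space, which need not be reduced. It is smooth if two of the $\fl_i$ are transversal.

Put $p_i=g_1\cdots g_i$. A tangent vector is described by the elements
$$x_i=\Ad_{p_{i-1}}(dg_i\,g_i^{-1})\in\Ad_{p_{i-1}}\fl_i,\qquad \textstyle\sum x_i=0 .$$
As in \cite{Sev12}, define
\begin{equation}\label{omega}
\omega(x,y)=\sum_{i<j}\la x_i,y_j\ra .
\end{equation}
This form is skew because $\la x_i,y_i\ra=0$. A cyclic permutation of the sides preserves it, and reversing their order changes its sign.

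The substitution $g_i'\mapsto p_{i-1}g_i'p_i^{-1}$ identifies the germ at a point $g$ with $Z(\fl_1,\Ad_{p_1}\fl_2,\dots,\Ad_{p_{s-1}}\fl_s)$ and preserves the $x_i$. We call this {\em rebasing}. It replaces each pair of cyclically consecutive sides by a conjugate pair.

For a triangle, $\omega(x,y)=\la x_1,y_2\ra=\la x_2,y_3\ra$. Here $y_2$ ranges over $\fl_2\cap(\fl_1+\fl_3)$. So $x\in\ker\omega$ if and only if $x_1\in\fl_1\cap\fl_2+\fl_1\cap\fl_3$. It follows that $\ker\omega$ is spanned by
\begin{equation}\label{kernel}
(\kappa,-\kappa,0),\quad(0,\kappa',-\kappa'),\quad(-\kappa'',0,\kappa''),
\end{equation}
where $\kappa\in\fl_1\cap\fl_2$, $\kappa'\in\fl_2\cap\fl_3$, $\kappa''\in\fl_3\cap\fl_1$.

\begin{lem}\label{sat}
A smooth triangle $Z$ has a Lagrangian germ at the origin in each of the following situations. All maps are germs of class $\cC$.
\begin{enumerate}
\item[(1)] There is a map $\psi:N\to Z$ with $\psi^*\omega=0$ whose differential has rank at least $\frac12\,\mathrm{rank}\,\omega$ modulo $\ker\omega$.
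\item[(2)] There is a map $\varphi:Z\times N_0\to X$ to a symplectic germ such that $\varphi^*\omega_X$ is the pullback of $\omega$, the image $W$ of $d\varphi$ is coisotropic, and $X$ has a Lagrangian germ $\Lambda$ with $T\Lambda+W=TX$.
\end{enumerate}
\end{lem}

\bew (1) The product $K$ of the three groups $L_{i-1}\cap L_i$ acts by $g_i\mapsto k_ig_ik_{i+1}^{-1}$. This conjugates all $x_i$ by $k_1$, so it preserves $\omega$. By (\ref{kernel}) the tangent spaces of the orbits are $\ker\omega$. Hence $K\times N\to Z$ pulls $\omega$ back to zero, and the image of its differential at the origin is maximal isotropic. At nearby points the rank of this map cannot be smaller, and by isotropy it cannot be larger. Its image is a Lagrangian germ.

(2) The preimage $N=\varphi^{-1}(\Lambda)$ is smooth. The space $T\Lambda\cap W$ projects onto a Lagrangian subspace of $W/W^\perp\cong TZ/\ker\omega$. Apply (1) to the projection $N\to Z$.\eb

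\subsection{Leaves as triangles}

Let $\fd=\fa\oplus\fb$ be a sum of Lagrangian subalgebras. Let $D$ act locally and transitively on $Y$ with Lagrangian stabilizers $\fl_y$. Then $T_yY=\fd/\fl_y$ and $T_y^*Y=\fl_y$. Sending an element of $\fl_y$ to its $\fb$-component defines a Poisson tensor on $Y$. Up to sign it is the image of the $r$-matrix of the splitting, and its leaves are locally the intersections $Ay\cap By$ \cite[section 2]{LY08}.

\begin{prop}\label{leaf}
The map $Z(\fa,\fb,\fl_y)\to Y$, $g\mapsto g_2y$, is a submersion onto the germ of the leaf through $y$. It pulls the symplectic form back to $\pm\omega$. In particular $Z(\fg_r,\fg_\Delta,\Ad_{(x,x)}\fg_r)$ maps in this way onto the leaf of $G$ through $x$.
\end{prop}

\bew We have $g_2y=g_1^{-1}y\in Ay\cap By$. Rebasing and conjugating by $g_1^{-1}$ gives the triple $(\fa,\fb,\fl_{g_2y})$, so it is enough to compute at the origin. There $x_3$ is an arbitrary covector, and $-x_2$ is its image under the Poisson tensor. The formula $\omega(x,x')=\la x_2,x_3'\ra$ is then the definition of the form on the leaf, up to sign.

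For the last statement identify $hx\in G$, for $h$ near $1$, with the coset of $(h,h)$ modulo $\Ad_{(x,x)}G_r$. The element $\Ad_{(y,y)}(r_+\eta,r_-\eta)$ represents the covector $\xi=\Ad_y\eta$ at $y\in G$. By (\ref{pi}) its diagonal component is $-\pi_y(\xi)$.\eb

\subsection{Cutting a quadrilateral}

Let $Q=Z(\fl_1,\fl_2,\fl_3,\fl_4)$. Gluing along the diagonal $(\fl_1,\fl_3)$ is the map
$$\gamma:Z(\fl_1,\fl_2,\fl_3)\times Z(\fl_1,\fl_3,\fl_4)\to Q,$$
$$\big((a,b,c),(a',c',e)\big)\mapsto(a'a,\,b,\,cc',\,e).$$
Together with $(a,c)$ it gives an isomorphism of analytic spaces
\begin{equation}\label{fibre}
Z(\fl_1,\fl_2,\fl_3)\times Z(\fl_1,\fl_3,\fl_4)\cong\{(a,g,c)\in L_1\times Q\times L_3\mid a\,g_2\,c=1\}.
\end{equation}
If $\fl_1$ and $\fl_3$ are transversal, $\gamma$ is therefore an isomorphism.

\begin{lem}\label{glue}
Suppose that $Q$ and both triangles are smooth. Then $\gamma$ has constant rank, and $\gamma^*\omega$ is the sum of the forms of the triangles. The image of $d\gamma$ is $V=\{x\in TQ\mid x_2\in\fl_1+\fl_3\}$, with the sides rebased. The map $d\gamma$ takes maximal isotropic subspaces to maximal isotropic subspaces of $TQ$.
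\end{lem}

\bew After the first triple is conjugated by $a'$, the differential is
$$\big((x_1,x_2,x_3),(x_1',x_2',x_3')\big)\mapsto(x_1+x_1',\,x_2,\,x_3+x_2',\,x_3').$$
Its kernel is isomorphic to $\fl_1\cap\fl_3$ and its image is $V$. On substitution in (\ref{omega}) the mixed terms cancel.

For $\kappa\in\fl_1\cap\fl_3$ put $t_\kappa=(\kappa,0,-\kappa,0)\in V$. Then $\omega(t_\kappa,y)=\la\kappa,y_2\ra$, so $V$ is the orthogonal complement of the $t_\kappa$. A maximal isotropic subspace of $V$ contains all $t_\kappa$. Its orthogonal complement in $TQ$ thus lies in $V$, and so it is maximal isotropic in $TQ$.\eb

We say that a Lagrangian subalgebra $\fb$ lies {\em between} $\fa$ and $\fc$ if $\fb=\fb\cap\fa+\fb\cap\fc$. Call $(\fa,\fb;\fe)$ {\em good} if $Z(\fa,\fb,\Ad_g\fe)$ is covered for every $g\in D$ for which it is smooth.

\begin{prop}\label{subdiv}
If $\fb$ lies between $\fa$ and $\fc$, and $(\fa,\fb;\fe)$ and $(\fb,\fc;\fe)$ are good, then $(\fa,\fc;\fe)$ is good.
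\end{prop}

\bew After conjugating $\fe$, assume that $Z(\fa,\fc,\fe)$ is smooth. Put $Q=Z(\fa,\fb,\fc,\fe)$. Locally $B=(B\cap A)(B\cap C)\subset AC$, and $A\times C\to AC$ is a submersion. Hence $Z(\fa,\fb,\fc)$ is smooth, and the right side of (\ref{fibre}) is isomorphic to $Q\times(A\cap C)$. So $Q$ is smooth and $\gamma$ is a submersion.

The form of $Z(\fa,\fb,\fc)$ vanishes. Indeed, $x_2\in\fb\cap\fa+\fb\cap\fc$ implies that $x$ is a sum of vectors (\ref{kernel}), and every rebased triple is conjugate to $(\fa,\fb,\fc)$. It is therefore enough to prove that $Q$ is covered.

Use the other diagonal, that is, put $(\fl_1,\fl_2,\fl_3,\fl_4)=(\fb,\fc,\fe,\fa)$. The rank of $(a,g,c)\mapsto ag_2c$ on $L_1\times Q\times L_3$ depends only on $g$. Let $Q^\circ$ be a dense open set on which this rank and $\dim V$ are constant. Rebase at $g\in Q^\circ$. By the constant rank theorem and (\ref{fibre}), the product of the two triangles is smooth, so each of them is smooth. By hypothesis both are covered.

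By Lemma \ref{glue}, the image of $\gamma$ is an integral manifold of $V$ through $g$, and $Q$ has Lagrangian germs at all points of a dense open subset of it. Thus $V$ is a foliation of $Q^\circ$, and the set $E$ of points with a Lagrangian germ is not meagre in any plaque. By the Kuratowski--Ulam theorem, $E$ is not meagre in any nonempty open set. Apply Lemma \ref{spread}.\eb

\subsection{Reduction}

Let $\fc\subset\fd$ be a subalgebra which contains a Lagrangian subalgebra $\fa$. Then $\fc^\perp\subset\fa$ is an ideal of $\fc$, and $\fc/\fc^\perp$ is quadratic. For any Lagrangian subalgebra $\fe$,
$$\fe^{\fc}=\fe\cap\fc+\fc^\perp$$
is a Lagrangian subalgebra between $\fa$ and $\fe$. Write $\bar\fe=\fe^{\fc}/\fc^\perp$.

\begin{lem}\label{red}
Suppose that $\fa,\fb\subset\fc$ and that $Z(\fa,\fb,\fe)$ is smooth. Then $Z(\bar\fa,\bar\fb,\bar\fe)$ is smooth, and if it is covered, so is $Z(\fa,\fb,\fe)$.
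\end{lem}

\bew The equation $g_1g_2g_3=1$ forces $g_3\in E\cap C$. To lift a point of the reduced triangle one lifts $\bar g_2$ and $\bar g_3$ arbitrarily; then $g_1=(g_2g_3)^{-1}$ lies in $A$ because $C^\perp\subset A$. So $Z(\fa,\fb,\fe)$ is the product of the reduced triangle and a smooth germ. Its form is pulled back from the reduced triangle.\eb

\section{Lagrangian subalgebras}

\subsection{Solvable subalgebras}

Let $\fr$ be the radical of $\fd$. Borel and parabolic subalgebras of $\fd$ are the preimages of those of $\fd/\fr$.

\begin{prop}\label{twosolv}
If the Lagrangian subalgebras $\fu$ and $\fu'$ are solvable, then $(\fu,\fu';\fe)$ is good for every $\fe$.
\end{prop}

\bew We use induction on the codimension $\delta$ of $\fu\cap\fu'$ in $\fu$. If $\delta\le1$, the skew form $\la x_1,y_2\ra$ has rank at most one. It vanishes, and the claim is trivial.

Otherwise choose Borel subalgebras $\fb\supset\fu$ and $\fb'\supset\fu'$ whose relative position has minimal length. By Lie's theorem there is a chain of subalgebras $\fu=\fc_0\subset\fc_1\subset\dots\subset\fb$, each of codimension one in the next. In case (A) we take each $\fc_i$ to be the sum of the nilradical of $\fb$ and a rational subspace of a Cartan subalgebra, so that $\fc_i$ and $\fc_i^\perp$ are algebraic. If $\fb\ne\fb'$, append a minimal parabolic $\fp\supset\fb$ for which the Borel subalgebra $\fb''=\fb'\cap\fp+\mathrm{rad}\,\fp$ is closer to $\fb'$ than $\fb$ is.

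Each $\fu_i=\fu'\cap\fc_i+\fc_i^\perp$ is solvable and lies between $\fu$ and $\fu'$. The first one is $\fu$. The last one is not: it equals $\fu'$ if $\fb=\fb'$, and otherwise it is contained in $\fb''$, which does not contain $\fu$ by minimality.

Take the first $i$ with $\fu_i\neq\fu$. The subspace $\fu'\cap\fc_{i-1}+\fc_i^\perp$ lies in $\fu$ and has codimension at most one in $\fu_i$. Also $\fu_i\cap\fu'\supset\fu'\cap\fc_i\supsetneq\fu\cap\fu'$. So $(\fu,\fu_i;\fe)$ and $(\fu_i,\fu';\fe)$ are good by induction, and Proposition \ref{subdiv} applies.\eb

\subsection{Irreducible subalgebras}

Let $\fs$ be the largest semisimple ideal of $\fd$ and $\fd'$ its centralizer. Then $\fd=\fs\oplus\fd'$ is an orthogonal sum. Call a Lagrangian subalgebra $\fl$ {\em reducible} in either of the following cases, and define $\fc\supset\fl$ accordingly:
\begin{itemize}
\item $\fl\cap\fr\ne0$, and $\fc=\fl+\fr^\perp$;
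\item $\fl\subset\fc=\fq\oplus\fd'$ for a proper parabolic subalgebra $\fq\subset\fs$.
\end{itemize}
Then $\fc^\perp$ is $\fl\cap\fr$ or the nilradical of $\fq$, so it is solvable and nonzero. In case (A), $\fc$ and $\fc^\perp$ are algebraic and $\fc/\fc^\perp$ again satisfies (A).

For reductive $\fd$ the next lemma follows from Delorme's classification \cite{Del01}.

\begin{lem}\label{normal}
If $\fl_1$ and $\fl_2$ are irreducible, then $(\fd,\fl_1,\fl_2)$ is an orthogonal direct sum of triples of the following two kinds, with $\fm$ semisimple.
\begin{itemize}
\item[(a)] $\fd=\fm\oplus\fm$ with a multiple of the difference of the Killing forms, $\fl_1$ is the diagonal, and $\fl_2$ is the graph of an automorphism $\theta$.
\item[(b)] $\fd=\fm\ltimes\fm^*$ with the natural pairing, $\fl_1=\fm$, and $\fl_2$ is its conjugate by an element $\xi\in\fm^*$.
\end{itemize}
In case (A) only the first kind occurs.
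\end{lem}

\bew Let $\fl$ be irreducible, and let $\fp$ be its projection to $\fs$. We claim that $\fp$ is semisimple. Otherwise it normalizes a nontrivial connected solvable algebraic subgroup, the hull of its radical. If this subgroup is a torus, $\fp$ lies in a proper Levi subalgebra. If not, $\fp$ normalizes a nontrivial unipotent subgroup and lies in a proper parabolic by the Borel--Tits theorem. Both contradict irreducibility.

The ideal $\fj=\fr^\perp\cap\fd'\cong(\fd'/\fr)^*$ is a sum of minimal ideals. None of them is simple, by the choice of $\fs$. So $\fj$ is abelian and $\fj\subset\fr$. From $\fl\cap\fr=0$ we get $\fl+\fs+\fj=\fd$. Thus $\fl$ embeds in $\fp\oplus\fd'/\fr$ and projects onto both summands, so $\fl$ is semisimple. Its quotient $\fd'/\fj$ is semisimple too, whence $\fj=\fr$ is Lagrangian in $\fd'$.

The kernel of $\fl\to\fd'/\fr$ is a semisimple subalgebra of $\fs\oplus\fr$, so it lies in $\fs$. Its dimension is $\frac12\dim\fs$. Therefore $\fl=(\fl\cap\fs)\oplus(\fl\cap\fd')$, and $\fl\cap\fd'$ is a Lagrangian Levi subalgebra of $\fd'$. Since Levi subalgebras are conjugate, the $\fd'$-part of our triple is of kind (b).

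As a module over $\fl\cap\fs$, the algebra $\fs$ is twice the adjoint module. For a simple ideal $\fm\subset\fl\cap\fs$, let $\fs_{\fm}$ be the isotypic component of type $\fm$. It is a subalgebra, being the centralizer of the other simple ideals. Different components commute, since no module $\fm\otimes\fm'$ occurs. So $\fs_{\fm}$ is an ideal. It is not simple, because its Killing form is nonzero on the isotropic subalgebra $\fm$. Hence it is a sum of two simple ideals, and $\fm$ is the graph of an isomorphism between them which reverses the form.

Thus $\fl_1$ and $\fl_2$ define two perfect matchings on the simple ideals of $\fs$. Their union consists of even cycles. Collecting alternate ideals along a cycle gives a triple of kind (a).\eb

\begin{lem}\label{transv}
Between two transversal Lagrangian subalgebras $\fa,\fb$ there lies a solvable one.
\end{lem}

\bew We use induction on $\dim\fd$. In (a) and (b) the intersection $\fl_1\cap\fl_2$ is nonzero, because $\theta$ has a nonzero fixed vector and $\xi$ has a nonzero stabilizer. So if $\fd\ne0$, one of the two subalgebras, say $\fa$, is reducible. The subalgebras $\bar\fa,\bar\fb\subset\fc/\fc^\perp$ are transversal, and a solvable $\bar\fu$ lies between them. Its preimage $\fu$ is solvable, and $\fu=\fu\cap\fa+\fu\cap\fb$ because $\fc^\perp\subset\fu\cap\fa$.\eb

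\section{Lagrangian fibrations of symplectic leaves}

We use two published results.
\begin{itemize}
\item[(F1)] Let $\fm$ be reductive and $\fb$ a Borel subalgebra with $\fn=[\fb,\fb]$. For $x\in\fb$, the adjoint orbit of $x$ meets $x+\fn$ in a Lagrangian subvariety \cite[Theorem 3.3.7]{CG97}.
\item[(F2)] Let $M$ be semisimple and simply connected, with maximal torus $H$. The factorization parameters of a double reduced word identify a dense open subset of a double Bruhat cell with an algebraic torus. On this torus $H\times H$ acts by translations, and the standard Poisson tensor is translation invariant with rational coefficients \cite[Theorem 2.2, Lemma 4.1]{KZ02}. The charts are due to Fomin and Zelevinsky \cite{FZ99}.
\end{itemize}

\subsection{Twisted conjugacy classes}

In this subsection $(\fd,\fl_1,\fl_2)$ is of kind (a). We scale the form so that $(\,,)$ is the Killing form of $\fm$. All germs are algebraic. An algebraic Lagrangian subalgebra contained in a Borel subalgebra will be called {\em of Borel type}. It is the sum of the nilradical and a rational Lagrangian subspace of a Cartan subalgebra.

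We first find a Lagrangian germ in one special triangle, and then transfer it to the others.

\begin{lem}\label{special}
There is $\fu_0$ of Borel type such that $Z(\fl_1,\fl_2,\fu_0)$ is smooth and has a Lagrangian germ at the origin.
\end{lem}

\bew Write $\theta=\sigma\exp(\ad e)$, where $\sigma$ is semisimple and $e$ is a nilpotent element of $\fz=\fm^\sigma$. By \cite[sections 7--8]{Ste68}, $\sigma$ preserves a triangular decomposition $\fm=\fn_-\oplus\fh\oplus\fn$, and this induces a triangular decomposition of the reductive algebra $\fz$. Let $O\subset\fz$ be the adjoint orbit of $e$. After conjugating the decomposition by the group of $\fz$, we may assume that $e$ is a smooth point of the variety $O\cap\fn$. Put $\fh'=(1-\sigma)\fh$, $\fn'=(1-\sigma)\fn$, and
$$\fu_0=(\fn_-\oplus\fn)+\{(y,-y)\mid y\in\fh^\sigma\}+\{(y,\sigma y)\mid y\in\fh'\}.$$
Then $\fu_0\cap\fl_1=0$, so the triangle is smooth. Since $\theta$ preserves $\fh+\fn$ and acts as $\sigma$ modulo $\fn$, we have $\dim(\fu_0\cap\fl_2)=\dim\fh'$. Also $\fl_1\cap\fl_2\cong\fm^\theta$ is the centralizer of $e$ in $\fz$. By (\ref{kernel}),
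\begin{equation}\label{rank}
\mathrm{rank}\,\omega=\dim\fm-\dim\fm^\theta-\dim\fh'=\dim O+2\dim\fn' .
\end{equation}

Consider the products $a=\nu\zeta$ near $1$, where $\nu\in\exp\fn$, and $\zeta$ lies in the group of $\fz$ and satisfies $\Ad_\zeta e\in\fn$. The pairs $(\nu,\zeta)$ form a smooth germ of a variety. The element
$$c=a\,\theta(a)^{-1}=\nu\,\exp(\Ad_\zeta e)\exp(-e)\,\theta(\nu)^{-1}$$
lies in $\exp\fn$. Hence
$$\psi(\nu,\zeta)=\big((a,a),\ (a^{-1},\theta(a)^{-1}),\ (1,c^{-1})\big)$$
is a point of the triangle. Put $\theta_a=\Ad_a\theta\Ad_a^{-1}$ and describe a tangent vector by $X=da\,a^{-1}$. Then
$$dc\,c^{-1}=(1-\theta_a)X\in\fn,\qquad\psi^*\omega(X,Y)=(X,(\theta_a-1)Y).$$
The last expression vanishes for $X\in\fn$, that is, for variations of $\nu$.

It is also invariant under left translations of $a$, so for two variations of $\zeta$ we may take $\nu=1$. Put $e'=\Ad_\zeta e$. Then $X,Y\in\fz$, both $[e',X]$ and $[e',Y]$ are tangent to $O\cap\fn$, and
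$$\psi^*\omega(X,Y)=(X,[e',Y])-\sum_{j\ge2}\frac1{j!}\big([e',X],(\ad e')^{j-1}Y\big).$$
The first term vanishes by (F1). The others pair two elements of $\fn$. So $\psi^*\omega=0$.

If $d\psi(X)\in\ker\omega$ at the origin, then $X\in\fm^\theta$ by (\ref{kernel}), and so $dc(X)=0$. The rank of $d\psi$ modulo $\ker\omega$ is therefore at least the rank of $dc$. The image of $dc$ contains $(1-\theta)\fn'=\fn'$. From the variations of $\zeta$ it also contains a subspace of $\fz$ of dimension $\dim(O\cap\fn)=\frac12\dim O$. By (\ref{rank}), Lemma \ref{sat}(1) applies.\eb

Call a polygon {\em toric} if its form is the pullback, under an algebraic submersion, of a translation invariant symplectic form with rational coefficients on an algebraic torus.

\begin{lem}\label{toric}
Replace $\fm$ by $\fm\oplus\C$, where $\C$ is the Lie algebra of $\C^\times$ with its usual form. Let $\ft=\fh\oplus\fh$ and let
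$$\fu=\ft_1+(\fn_+\oplus\fn_+),\qquad\fv=\ft_2+(\fn_-\oplus\fn_-),$$
where $\ft_1,\ft_2\subset\ft$ are transversal rational Lagrangian subspaces. Let $\fl$ be the graph of an automorphism which is trivial on $\C$. For all $d$ in a dense Zariski open subset of $D$, the subalgebra $\Ad_d\fv$ is transversal to $\fu$ and $Z(\fu,\Ad_d\fv,\fl)$ is toric.
\end{lem}

\bew Let $M$ be the product of the simply connected group and $\C^\times$, and let $D=M\times M$ act on $M$ by left and right translations. After applying a diagram automorphism to the second factor, we may assume that $\fl$ is the stabilizer of a point $x_0\in M$. For $d$ in the big cell, $\Ad_d\fv=\Ad_n\fv$ with $n\in N_+\times N_+$. Since $n$ normalizes $\fu$, our triple is conjugate to $(\fu,\fv,\fl_y)$, where $y=n^{-1}x_0$ runs over $N_+x_0N_+$.

The Poisson tensor on $M$ defined by the splitting $\fu\oplus\fv$ is the standard one plus the image of a rational element of $\wedge^2\ft$. Let $x_0\in B_+wB_+$. The chart (F2) of $B_+wB_+\cap B_-w_0B_-$ is $H$-stable and dense in $B_+wB_+=HN_+x_0N_+$. So it contains the generic $y$. On this chart the tensor is translation invariant and rational. Its leaves are cosets of subtori with rational invariant forms, and Proposition \ref{leaf} completes the proof.\eb

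\begin{prop}\label{mult}
If $\fu$ is of Borel type and $Z(\fl_1,\fu,\fl_2)$ is smooth, then it has an algebraic Lagrangian germ at every point.
\end{prop}

\bew Rebasing preserves the hypotheses, so consider the origin. Enlarge $\fm$ as in Lemma \ref{toric}. Add the diagonal of $\C\oplus\C$ to $\fl_1,\fl_2,\fu$, and add either the diagonal or the antidiagonal to the $\fu_0$ of Lemma \ref{special}. This multiplies the triangles by smooth germs with zero form.

Conjugate $\fu$ and $\fu_0$ separately into $\fb_+\oplus\fb_+$. For one of the two choices, their Cartan parts lie in the same family of Lagrangian subspaces of $\ft$. They then have a common rational Lagrangian complement $\ft_2$. Let $\fv$ now denote a generic conjugate of $\ft_2+(\fn_-\oplus\fn_-)$. By Lemma \ref{toric} it is transversal to $\fu$ and $\fu_0$. Cutting along these transversal diagonals shows that
$$Q_0=Z(\fl_1,\fu_0,\fl_2,\fv)\quad\text{and}\quad Q=Z(\fl_1,\fu,\fl_2,\fv)$$
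are products of two toric triangles. So they are toric.

The triangle $T=Z(\fl_1,\fl_2,\fv)$ is smooth. Indeed, it is the fibre product of the orbit maps of $L_1$ and $L_2$ at a generic point of the homogeneous space $D/V$. Near such a point the two families of orbits are the fibres of submersions $f_1,f_2$, and $(f_1,f_2)$ has constant rank.

Now cut $Q_0$ along $(\fl_1,\fl_2)$. Restrict $\gamma$ to the product of the Lagrangian germ of Lemma \ref{special} with $T$, and compose with the submersion onto the torus. By Lemma \ref{glue}, the image $W$ of the differential contains a Lagrangian subspace, so it is coisotropic. Rational subspaces are Zariski dense in the Lagrangian Grassmannian. Hence some Lagrangian coset of a subtorus is transversal to $W$. By Lemma \ref{sat}(2), $T$ has a Lagrangian germ at the origin.

Finally cut $Q$ along $(\fl_1,\fl_2)$, and repeat the argument using this germ of $T$. It gives a Lagrangian germ of $Z(\fl_1,\fu,\fl_2)$.\eb

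\subsection{Coadjoint orbits}

\begin{prop}\label{lin}
Let $(\fd,\fl_1,\fl_2)$ be of kind (b), and let $\fu=\fb\ltimes\fb^0$, where $\fb\subset\fm$ is a Borel subalgebra and $\fb^0\subset\fm^*$ is its annihilator. If $Z=Z(\fl_2,\fl_1,\fu)$ is smooth, it has an elementary Lagrangian germ at every point.
\end{prop}

\bew Again it suffices to consider the origin: after rebasing, the pair $(\fl_1,\fu)$ can be conjugated back. In $M\ltimes\fm^*$ write $g_1=(g,\xi-g\xi)$ and $g_2=(g',0)$. The equations of $Z$ are
$$gg'\in B,\qquad g\xi\in\xi+\fb^0 .$$
In terms of $X=g^{-1}dg$, formula (\ref{omega}) gives $\omega(X,Y)=-\xi([X,Y])$. So $\omega$ is the pullback of the symplectic form of the coadjoint orbit $O$ of $\xi$.

Since $\fb$ is solvable, it has a subalgebra $\fp$ which is maximal isotropic for $\xi([\,,])|_{\fb}$ \cite[1.12.10]{Dix77}. Define $\varphi:Z\times P\to O$ by $\varphi=p\,g\,\xi$. All points $g\xi$ have the same restriction to $\fb$. So the $P$-orbits through them are isotropic and orthogonal to the image of $TZ$, and $\varphi$ pulls the form of $O$ back to $\omega$. The image of $d\varphi$ is $W=\fp\xi+(\fb\xi)^\perp$. It is coisotropic, because $W^\perp=(\fp\xi)^\perp\cap\fb\xi=\fp\xi$.

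By (F1) and homogeneity, $O$ has a Lagrangian germ at $\xi$. For $X\in\fm$ and $c\in\C$ the map
$$\eta\mapsto\exp\big(c\,(\eta-\xi)(X)\,X\big)\,\eta$$
is elementary and fixes $\xi$. It is symplectic, being the flow of a multiple of $((\eta-\xi)(X))^2$. Its differential at $\xi$ is a transvection along $X\xi$, and these transvections generate the symplectic group of $T_\xi O$. So every Lagrangian subspace is tangent to an elementary Lagrangian germ. Apply Lemma \ref{sat}(2).\eb

\subsection{The general case}

\begin{thm}\label{tri}
In both cases (E) and (A), a smooth triangle is covered if one of its sides is solvable, or if two of its sides are transversal.
\end{thm}

\bew Let $\fu$ be solvable. We show by induction on $\dim\fd$ that every $(\fl_1,\fu;\fl_2)$ is good.

Suppose that $\fl_1$ is reducible, with subalgebra $\fc$. Then $\fu^{\fc}$ is solvable and lies between $\fl_1$ and $\fu$. The triple $(\fu^{\fc},\fu;\fl_2)$ is good by Proposition \ref{twosolv}. The triple $(\fl_1,\fu^{\fc};\fl_2)$ is good by Lemma \ref{red} and induction. Apply Proposition \ref{subdiv}. If $\fl_2$ is reducible, exchange the roles of $\fl_1$ and $\fl_2$.

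Suppose that both are irreducible. Choose a Borel subalgebra $\fb\supset\fu$ of $\fd$. Then $\fu_1=\fl_1\cap\fb+\fb^\perp$ is solvable and lies between $\fl_1$ and $\fu$. By Propositions \ref{subdiv} and \ref{twosolv} it suffices to treat the smooth triangles $Z(\fl_1,\fu_1,\Ad_g\fl_2)$. The subalgebra $\fu_1$ splits along the decomposition of Lemma \ref{normal}. Its summands are of Borel type in (a), where the Cartan part is the graph of a Weyl group element, and of the form required by Proposition \ref{lin} in (b). So the triangle is a product of triangles from Propositions \ref{mult} and \ref{lin}, and it is covered.

The transversal case now follows from Lemma \ref{transv} and Proposition \ref{subdiv}.\eb

With Proposition \ref{leaf} and Lemma \ref{spread} this gives:

\begin{cor}\label{fib}
Let $S$ be any leaf of a factorizable Poisson Lie group. Near each point of a dense open subset, $S$ has an implicitly elementary Lagrangian fibration. If the structure is of rational type, the fibration can be chosen algebraic.
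\end{cor}

\section{Factorization dynamics on symplectic leaves}

\subsection{Integrals}

Let $S$ be a leaf of dimension $2n$, and let $G_r$ act on $G\times G$ by conjugation. We call a function on $S$, or on an open part of $S$, an {\em integral} if it extends to a function constant along the $G_r$-orbits. By (\ref{conj}), a rational integral satisfies $F(\bar x)=F(x)$. A multivalued integral satisfies the same identity when its branch at $\bar x$ is obtained by continuation along the orbit.

For $x\in S$ put $\fg_x=\ker(1-\Ad_x)$ and $K_x=\pi_x(\fg_x)\subset T_xS$.

\begin{prop}\label{orth}
The space $K_x$ is the intersection of $T_xS$ with the tangent space of the $G_r$-orbit. Its symplectic orthogonal $K_x^\perp$ is the intersection of $T_xS$ with the tangent space of the conjugacy class of $x$ in $G$. Moreover $K_x\subset K_x^\perp$.
\end{prop}

\bew The tangent vectors of the $G_r$-orbit are
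$$\big((1-\Ad_x)r_+\xi,\ (1-\Ad_x)r_-\xi\big),\qquad\xi\in\fg .$$
Such a vector is diagonal exactly when $\xi\in\fg_x$, and then both components equal $\pi_x(\xi)$. The symplectic pairing of $\pi_x(\xi)$ with $v\in T_xS$ is $\pm(\xi,v)$. So $K_x^\perp=T_xS\cap\fg_x^\perp=T_xS\cap(1-\Ad_x)\fg$, and this space contains $K_x$.\eb

Let $k$ be the dimension of $K_x$ at a generic point of $S$.

\begin{thm}\label{deg}
Let $S$ be any leaf of a complex factorizable Poisson Lie group. Near each point of a dense open subset of $S$ there are independent implicitly elementary integrals $J_1,\dots,J_{2n-k}$ such that
$$\{J_i,J_j\}=0\qquad\text{for } i\le k \text{ and all } j,$$
and every class function restricts to a function of $J_1,\dots,J_k$. If the structure is algebraic, the $J_i$ can be chosen rational on $S$.
\end{thm}

\bew Let a Lie group $A$ act by elementary maps on a manifold containing $S$. Near a generic point of $S$ the dimensions of $\fa x$ and $T_xS+\fa x$ are constant. So the local saturation $AS$ is an elementary manifold, on which the orbits have constant dimension. Projection along the orbits to an elementary transversal slice is an invariant elementary map. Its restriction to $S$ is a submersion with kernel $T_xS\cap\fa x$.

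Apply this to the conjugation actions of $G$ on $G$ and of $G_r$ on $G\times G$. By Proposition \ref{orth} we get submersions $I$ and $J$ with
$$\ker dI=K^\perp,\qquad\ker dJ=K .$$
The components of $I$ are integrals, since $G_r$ acts on the first factor by conjugation. We take them as $J_1,\dots,J_k$. Their Hamiltonian vector fields span $K$, which gives the commutation relations. A class function is constant along $K^\perp$, so it is a function of $I$.

In the algebraic case apply Rosenlicht's theorem \cite{Ros56} to the Zariski closures of the two saturations. On a dense invariant open subset, the differentials of the rational invariants cut out the tangent spaces of the orbits. This subset meets $S$, so $I$ and $J$ can be taken rational.\eb

\subsection{Commuting integrals}

\begin{thm}\label{liou}
Let $S$ be any leaf, of dimension $2n$, of a complex factorizable Poisson Lie group. Near each point of a dense open subset of $S$, the functions $J_1,\dots,J_k$ extend to $n$ independent, Poisson commuting, implicitly elementary integrals $F_1,\dots,F_n$. If the structure is of rational type, the $F_i$ can be chosen algebraic over the field of rational integrals.
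\end{thm}

\bew Let $\cC$ be the class in question and $I=(J_1,\dots,J_k)$. By Corollary \ref{fib}, near a generic point there is a Lagrangian fibration of class $\cC$. Let $\mathcal L$ be its tangent distribution. Shrinking the dense open set, we may assume that $\mathcal L\cap K^\perp$ and $\mathcal L\cap K$ have constant dimension.

For a point $x$, let $N$ be the intersection of the fibre through $x$ with the level set of $I$ through $x$. It is a $\cC$-submanifold, and $J|_N$ has constant rank. So
$$\Lambda=J^{-1}(J(N))$$
is a germ of a $\cC$-submanifold, on which $I$ is constant. Along $N$ its tangent space is $(\mathcal L\cap K^\perp)+K$, which is Lagrangian. It is swept out from $N$ by the Hamiltonian flows of $J_1,\dots,J_k$, so it is Lagrangian everywhere.

Lemma \ref{spread} now gives a Lagrangian fibration of class $\cC$ with $I$ constant on the fibres. Complete $J_1,\dots,J_k$ to coordinates $F_1,\dots,F_n$ on its base. These functions commute. The tangent spaces of the fibres lie in $K^\perp$, hence contain $K$. So the $F_i$ are functions of $J$, and they are integrals. In the algebraic class, functional dependence on $J$ means algebraic dependence over $\C(J_1,\dots,J_{2n-k})$.\eb

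In the last case the $F_i$ are rational functions on a finite cover of a Zariski open subset of $S$, and they commute on the whole cover. Each $F_i$ is a root of a polynomial whose coefficients are rational integrals of the factorization relation. By section \ref{flg} we obtain:

\begin{cor}
Let $G$ be simple, with any Belavin--Drinfeld structure. On every symplectic leaf the factorization dynamics and the flows of the characters are Liouville integrable by implicitly elementary functions. If the Cartan part of the $r$-matrix is rational, they are Liouville integrable by algebraic functions and degenerately integrable by rational functions.
\end{cor}

For simple $G$ only finitely many conjugacy classes share the same values of the characters, so $k\le\mathrm{rank}\,G$. On the Coxeter leaves of \cite{HKKR00} one has $k=n=\mathrm{rank}\,G$, and the characters suffice. On every leaf of larger dimension the additional integrals are needed.

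\section{The interpolating flow}

The formulae of \cite{STS85,HKKR00} for the trajectories hold in the present generality. We recall them to describe the motion on the level sets of $J$. Fix $x\in G$. For $(z_+,z_-)\in G_r$ such that $z=z_+z_-^{-1}$ commutes with $x$, put
$$y=z_+^{-1}xz_+=z_-^{-1}xz_- .$$
These points make up the intersection of $G$ with the $G_r$-orbit of $x$.

\begin{prop}
In terms of $z$, the flow of a class function $H$ is $z\mapsto\exp(t\nabla H(x))\,z$, and the factorization relation is $z\mapsto xz$, as long as the factorizations exist. The factorization relation is Poisson.
\end{prop}

\bew If $\dot zz^{-1}=\nabla H(x)$, then $z_+^{-1}\dot z_+-z_-^{-1}\dot z_-=\nabla H(y)$. Hence $z_\pm^{-1}\dot z_\pm=r_\pm\nabla H(y)$ and $\dot yy^{-1}=-\pi_y(\nabla H)$.

If $xz=w_+w_-^{-1}$, then $y=(z_+^{-1}w_+)(z_-^{-1}w_-)^{-1}$, and so $\bar y=w_+^{-1}xw_+$.

Near the identity the class function $\frac12(\log x,\log x)$ has gradient $\log x$. Its time one flow is therefore the factorization map. So the two local isomorphisms $G_r\to G$, given by $g_+g_-^{-1}$ and $g_-^{-1}g_+$, induce the same Poisson tensor near $1$. By analytic continuation they do so on all of $G_r$.\eb

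\section{Conclusion}

The integrability of the factorization dynamics depends neither on the Coxeter condition nor on the standard $r$-matrix. The degenerate form follows from the orthogonality of two families of orbits. The Liouville form follows from this and from the Lagrangian fibrations of Theorem \ref{tri}.

Our construction passes to finite covers in several places, notably in Lemma \ref{spread}. It leaves open whether a complete commuting set can be chosen rational for every Belavin--Drinfeld structure of rational type. It also uses Borel subalgebras throughout, so real forms would need a separate argument.

\end{document}
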